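\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Heat kernel decay among conductances of small total decrease}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random walk among time-varying conductances that satisfy a $d$-dimensional isoperimetric inequality, Dembo, Huang, Morris and Peres proved a heat kernel bound of order $t^{-d/2}$, provided the vertex conductances are non-decreasing up to a common scalar factor. We let each vertex conductance decrease on its own schedule, by a total relative amount $\vep$. For lazy walks whose edge conductances never drop by more than a bounded factor, and small $\vep$, we prove the bound $t^{-d/2+O(\vep)}$, hence transience when $d>2$. At $\vep=0$ the earlier bound is recovered, without its laziness assumption. The linear loss in the exponent is unavoidable, and for large finite $\vep$ the heat kernel on $\Z^d$, $d\ge3$, need not decay at all.
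\end{abstract}

\maketitle

\section{Introduction}

A random walk whose environment changes in time usually has no invariant measure, and much of the theory of reversible chains is then unavailable. The basic example is the time-varying conductance model. Here a locally finite graph $\mathbb G=(V,E)$, with self-loops allowed, carries non-random symmetric conductances $\pi^{(u)}(x,y)\ge0$, $u=0,1,\ldots$, and the walk $\{X_u\}$ has the transition probabilities
\[
P(u,x;u+1,y)=\frac{\pi^{(u)}(x,y)}{\pi^{(u)}(x)}\,,\qquad \pi^{(u)}(x):=\sum_y\pi^{(u)}(x,y)\,,
\]
for $x$ in $V_u:=\{x:\pi^{(u)}(x)>0\}$. We assume throughout that $V_u\subseteq V_{u+1}$.

Amir, Benjamini, Gurel-Gurevich and Kozma \cite[Conj.~7.1]{ABGK} conjectured that under monotone edge conductances the walk inherits recurrence or transience from the networks that bound it. Li and Park \cite{LP} recently proved this for increasing conductances (see also \cite{M2}) and disproved it for decreasing ones. Park and Ray \cite{PR} have positive results without monotonicity, under summability assumptions on the changes of the resistances.

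Our subject is the decay of $P(s,x;t,y)$. Write $\pi^{(u)}(A,B)=\sum_{x\in A,y\in B}\pi^{(u)}(x,y)$ and $\pi^{(u)}(A)=\pi^{(u)}(A,V)$. For $d>1$ let
\[
\kappa_u:=\inf_{A\subset V_u,\,0<|A|<\infty}\frac{\pi^{(u)}(A,A^c)}{\pi^{(u)}(A)^{(d-1)/d}}\,,\qquad
\psi_d(t):=\sum_{u<t}\kappa_u^2\,,\qquad
\beta(t):=\prod_{u<t}\ \sup_{x\in V_u}\frac{\pi^{(u)}(x)}{\pi^{(u+1)}(x)}\,.
\]
Using the evolving sets of \cite{MP}, Dembo, Huang, Morris and Peres \cite[Theorem~1.2]{DHMP} showed that
\begin{equation}\label{eq:DHMP}
P(s,x;t,y)\le c\,\beta(t)\,\pi^{(t)}(y)\Big(\sum_{u=s}^{t-1}\beta(u)^{2/d}\kappa_u^2\Big)^{-d/2},
\end{equation}
if the walk is uniformly lazy and the sum splits at some intermediate time into two comparable parts. Dembo, Huang and Zheng \cite{DHZ} replaced isoperimetry by a Nash inequality for the two-step kernels. Under volume regularity and a Poincar\'e inequality they also obtained Gaussian estimates, including a perturbative regime in which $\beta(2t+1)/\beta(t)$ is bounded. For finite chains with non-decreasing invariant measures, see \cite{M1}.

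These bounds charge to the whole graph the worst decrease that occurs anywhere. Suppose that at each step one new vertex of $\Z^3$ loses a tiny fixed fraction of its conductance, and nothing else changes. Then $\beta$ grows exponentially and \eqref{eq:DHMP} gives no decay. Some restriction on the decrease is needed, because small oscillations can destroy the $t^{-d/2}$ decay (see \cite{HK}, and \cite{CS} for related examples among parabolic equations). We show that it is enough to restrict the decrease at each vertex separately. That is, we first accumulate over time and only then take the supremum over $x$.

\begin{defn}\label{def:adm}
Let $\vep\ge0$, $\Lambda\in[1,\infty]$ and $\gamma\in[0,1/2]$. The conductances are $(\vep,\Lambda,\gamma)$-admissible on $[s,t]$ if, with the convention $0/0=1$,
\begin{align}
&\sum_{u=s}^{t-1}\Big(\frac{\pi^{(u)}(x)}{\pi^{(u+1)}(x)}-1\Big)_+\le\vep&&\text{for all }x,\label{eq:eps}\\
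&\pi^{(u)}(x,y)\le\Lambda\,\pi^{(v)}(x,y)&&\text{for all }x\ne y\text{ and }s\le u\le v<t,\label{eq:Lam}\\
&\pi^{(u)}(x,x)\ge\gamma\,\pi^{(u)}(x)&&\text{for all }x\text{ and }s\le u<t.\label{eq:gam}
\end{align}
Condition \eqref{eq:Lam} is void when $\Lambda=\infty$.
\end{defn}

Edges may thus be added at will, conductances may grow without bound, and an edge conductance may oscillate within a factor $\Lambda$ as often as one likes. We assume nothing about degrees or volume growth, and no Poincar\'e inequality.

\begin{thm}\label{thm-main}
There are an absolute constant $C_0$ and, for each $d>1$, a finite $c_+=c_+(d)$ with the following property. Suppose the conductances are $(\vep,\Lambda,\gamma)$-admissible on $[s,t]$, $s<t$, and that
\[
\eta:=C_0\,(\Lambda/\gamma)^4\,\vep\le\frac12\,,
\]
where $\eta:=0$ if $\vep=0$ (even when $\Lambda=\infty$ or $\gamma=0$). Then, for all $x\in V_s$ and $y\in V_t$,
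\begin{equation}\label{eq:main}
P(s,x;t,y)\le c_+\,(t-s)^{d\eta/2}\Big[\pi^{(t)}(y)\,\big(\psi_d(t)-\psi_d(s)\big)^{-d/2}\Big]^{1/(1+\eta)}.
\end{equation}
\end{thm}

\begin{remark}
Multiplying $\pi^{(u)}$ by a scalar does not change the walk, and $\beta(u)\pi^{(u)}$ is $(0,\infty,0)$-admissible. Theorem \ref{thm-main} therefore contains \eqref{eq:DHMP}, with $c=c(d)$ and with neither laziness nor the splitting condition. This special case is close to \cite{DHZ}, and the substance of the theorem is the case $\vep>0$. Isoperimetry enters the proof only through the Nash inequality \eqref{eq:nash}, which, as in \cite{DHZ}, may be assumed in its place.
\end{remark}

\begin{cor}\label{cor}
(a) Suppose the conductances are $(\vep,\Lambda,\gamma)$-admissible on every interval, with $\eta\le1/2$ and $\kappa:=\inf_u\kappa_u>0$. Then
\begin{equation}\label{eq:cor}
P(s,x;t,y)\le c_+\big(\kappa^{-d}\pi^{(t)}(y)\big)^{1/(1+\eta)}\,(t-s)^{-d/2+d\eta}\,.
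\end{equation}
If $\eta<\frac12-\frac1d$, the expected number of visits to any $y$ with $\sup_t\pi^{(t)}(y)<\infty$ is finite.

\noindent
(b) Suppose the edge conductances decrease to a limit $\pi^{(\infty)}$ that satisfies an isoperimetric inequality of order $d>2$, and that $\pi^{(0)}\le(1+\vep)\pi^{(\infty)}$ with $\vep\le c_0(1-2/d)$, where $c_0>0$ is an absolute constant. Then the $\frac12$-lazy version of the walk is transient, and so is the constant speed continuous time walk.
\end{cor}

Part (a) follows from $1/(1+\eta)\ge1-\eta$. For (b), add at each $x$ a self-loop of conductance $\pi^{(u)}(x)$. The resulting conductances are $(\vep,2,\frac12)$-admissible, so (a) applies. Conditionally on a Poisson clock of rate two, the constant speed walk is a lazy walk of the same kind. Thus, for lazy walks, the decreasing transient case of \cite[Conj.~7.1]{ABGK} holds under isoperimetry and a small total change.

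By \eqref{eq:cor}, the order $(t-s)^{-d/2}$ survives as long as $\vep\log(t-s)$ is bounded. Our next result shows that this range, and the linear loss in the exponent, are optimal. Its mechanism is the one behind the anomalous exponent of Barenblatt and Sivashinskii \cite{BS}.

\begin{ppn}\label{sharp}
For each integer $d\ge2$ there is $c>0$ such that the following holds. For every $\vep\in(0,1/2]$ there are non-increasing, $(\vep,1,\frac12)$-admissible conductances on $\Z^d$, equal to one on lattice edges and in $[2d,4d]$ on self-loops, for which
\[
\sup_{x,y}P(0,x;T,y)\ge c\,T^{-d/2+c\vep}\qquad\text{for all }T\ge1\,.
\]
\end{ppn}

A scalar factor makes these conductances strictly decreasing. The bound asked for in \cite[Problem~1.16(b)]{DHMP} therefore fails, and \eqref{eq:cor} is its correct form when the decrease is small.

One might hope that every finite $\vep$ still yields polynomial decay, with a worse exponent. This is false, so the smallness assumption in Theorem \ref{thm-main} cannot be removed.

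\begin{ppn}\label{trap}
For each $d\ge3$ there are conductances on the edges and self-loops of $\Z^d$, bounded between two positive constants and $(\vep,\Lambda,\frac12)$-admissible on every interval for some finite $\vep$ and $\Lambda$, such that
\[
\liminf_{T\to\infty}\frac1T\sum_{t<T}\max_yP(0,0;t,y)>0\,.
\]
\end{ppn}

Nor can one discard both \eqref{eq:Lam} and \eqref{eq:gam} once $\vep>0$ (see Remark \ref{rmk:layers}).

\smallskip
To explain the proof, let $f_n(x)=P(t-n,x;t,y)$. In the energy estimates for $f_n$, the decrease of the vertex conductances produces the error $\vep\sum_x\max_n\pi^{(t-n)}(x)f_n(x)^p$, with the maximum inside the sum. For a single reversible kernel such sums are controlled by Stein's maximal inequality \cite{St}, whose proof is spectral. We need a substitute that allows for changing kernels and measures, and works down to $p=1+O(\vep)$. We obtain it by comparing $f_n(x)$ with a family of levels, each of which rises whenever $f_n(x)$ exceeds it.

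\begin{defn}\label{def:levels}
Fix $\delta\in(0,1/16]$ and $b:=2/\delta$. Given numbers $f_0,f_1,\ldots\ge0$, set $\Theta_0\equiv1$ and $\rho_0=f_0$. For $n\ge1$, define $\rho_n\ge0$ and the functions $g_n$, $\Theta_n$ of $r>0$ by
\[
\int_0^{\rho_n}(\Theta_{n-1}(r)+1)^\delta\,dr=f_n\,,\qquad g_n(r):=1\wedge(\rho_n/r)^b\,,\qquad\Theta_n:=\Theta_{n-1}+g_n\,.
\]
The rising levels of $(f_n)$ are $M_n(r):=\int_0^r\Theta_n(v)^\delta\,dv$.
\end{defn}

Since $M_n(\rho_n)=f_n$, we have $f_n>M_n(r)$ exactly when $\rho_n>r$, and $\Theta_n(r)$ is a smoothed count of the times at which this has happened. The rise of the levels pays for the maximum over $n$. The price is that neighboring vertices have different levels. A Hardy-type inequality shows that for small $\delta$ the dissipation along the edge covers this price.

We leave the following questions open.

\begin{pbm}
(a) What is the optimal dependence of $\eta$ on $\Lambda$ and $\gamma$?

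\noindent
(b) For uniformly elliptic lazy walks on $\Z^2$, does every finite $\vep$ give polynomial decay? Does it on $\Z^d$, if the vertex conductances are non-increasing?
\end{pbm}

Theorem \ref{thm-main} is proved in Section \ref{sec-main}, where the last step is the classical iteration of Nash \cite{Na} and Moser \cite{Mo}. Section \ref{sec-ex} contains the constructions for Propositions \ref{sharp} and \ref{trap}.

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We reverse time, setting $T=t-s$, $\pi_n(x,y)=\pi^{(t-n)}(x,y)$ and $m_n(x)=\pi^{(t-n)}(x)$ for $0\le n\le T$. Admissibility gives, for $1\le j\le n\le T$,
\begin{gather}
m_n(x)\le(1+\vep_n(x))\,m_{n-1}(x)\,,\quad\text{where }\vep_n(x)\ge0\text{ and }\sum_{n=1}^T\vep_n(x)\le\vep\,,\label{eq:A1}\\
\pi_n(x,y)\le\Lambda\,\pi_j(x,y)\quad\text{for }x\ne y\,,\label{eq:A2}\\
m_n(x)\ge(1+\gamma)\sum_{y\ne x}\pi_n(x,y)\,.\label{eq:A3}
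\end{gather}
A \emph{subsolution} is a sequence of finitely supported functions $f_0,\ldots,f_T:V\to[0,\infty)$ with
\begin{equation}\label{eq:sub}
m_n(x)f_n(x)\le\sum_y\pi_n(x,y)f_{n-1}(y)\,,\qquad x\in V,\ 1\le n\le T\,.
\end{equation}
By Jensen's inequality, $(f_n^p)$ is then a subsolution for every $p\ge1$. Put $q=1+\eta$. The main step is the following maximal inequality.

\begin{ppn}\label{maximal}
If $\vep>0$ and $\eta\le1/2$, then every subsolution satisfies
\[
\vep\sum_x\max_{0\le n\le T}m_n(x)f_n(x)^q\le(T+1)^{\eta/16}\sum_xm_0(x)f_0(x)^q\,.
\]
\end{ppn}

We prepare its proof with three lemmas, valid for any $\eta\in(0,1/2]$ and $\delta\in(0,1/16]$. In them, $c$ and $C$ denote positive absolute constants.

In Definition \ref{def:levels}, the function $\Theta_n(r)$ is non-increasing in $r$ and $r^b\Theta_n(r)$ is non-decreasing. Moreover,
\begin{equation}\label{eq:Theta}
1\le\Theta_n\le n+1\,,\qquad\Theta_{n-1}\le\Theta_n\le2\Theta_{n-1}\,,\qquad\Theta_n(r)^\delta\le4\,\Theta_n(2r)^\delta\,.
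\end{equation}
We measure the excess of $f_n$ over its levels, and the rise of these levels, by
\begin{align*}
\Psi_n&:=\eta\int_0^\infty(f_n-M_n(r))_+\,r^{\eta-1}dr=\int_0^{\rho_n}r^\eta\,\Theta_n(r)^\delta\,dr\,,\\
\Gamma_n&:=\eta\int_0^{\rho_n}(M_n(r)-M_{n-1}(r))\,r^{\eta-1}dr\ge0\,.
\end{align*}
As $M_n'=\Theta_n^\delta$ and $r\ge(T+1)^{-\delta}M_n(r)$ for $n\le T$, we have
\begin{equation}\label{eq:Psi}
\Psi_0=f_0^q/q\,,\qquad\Psi_n\ge(T+1)^{-\delta\eta}f_n^q/q\,.
\end{equation}

\begin{lem}\label{gain}
For every $N\ge1$ we have $\Psi_N\le16\,(\delta^2\eta)^{-1}\sum_{n=1}^N\Gamma_n$.
\end{lem}

\begin{proof}
Let $\Theta=\Theta_N$, $R=\max_{1\le n\le N}\rho_n$ and $\theta(r)=\#\{1\le n\le N:\rho_n>r\}$. Set
\[
Y=\int_0^Rr^\eta\,\theta(r)\,\Theta(r)^{\delta-1}dr\,.
\]
Outside a finite set, $r\Theta'=-b(\Theta-1-\theta)$. Since $b\delta=2$, this gives
\[
(r^q\Theta^\delta)'=-(2-q)\,r^\eta\Theta^\delta+2\,r^\eta(1+\theta)\,\Theta^{\delta-1}.
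\]
The left side has a non-negative integral over $(0,R)$. On this interval $\theta\ge1$, and $2-q\ge1/2$, so
\[
\Psi_N\le\int_0^Rr^\eta\Theta^\delta\,dr\le8Y\,.
\]
Next, if $1\le n\le N$ and $v<r<\rho_n$, then $g_n(v)=1$, hence
\[
\Theta_n(v)^\delta-\Theta_{n-1}(v)^\delta\ge\delta\,\Theta(v)^{\delta-1}\ge\delta\,(v/r)^{b-2}\,\Theta(r)^{\delta-1}.
\]
Integrating over $v\in(0,r)$ yields $M_n(r)-M_{n-1}(r)\ge\frac12\delta^2r\,\Theta(r)^{\delta-1}$. Consequently $\sum_{n=1}^N\Gamma_n\ge\frac12\delta^2\eta\,Y$.
\end{proof}

Now fix a subsolution and apply Definition \ref{def:levels} to $(f_n(x))_n$ at each vertex $x$, marking the resulting objects by a superscript $x$. For $n\ge1$ and $x\ne y$, let
\[
z_n^x(r)=f_{n-1}(x)-M^x_{n-1}(r)\,,\qquad J_n^{xy}=\{r>0:\rho_n^y\le r<\rho_n^x\}\,,
\]
and define
\[
S_n(x,y):=\int_{J_n^{xy}}(M^y_{n-1}-M^x_{n-1})_+\,r^{\eta-1}dr\,,\qquad
D_n(x,y):=\int_{J_n^{xy}}(|z_n^x|+|z_n^y|)\,r^{\eta-1}dr\,.
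\]
These are the cost of having different levels at $x$ and $y$, and the dissipation along that edge. The next lemma is the only place where laziness is used.

\begin{lem}\label{step}
For $1\le n\le T$,
\[
\sum_xm_n(x)\big(\Psi_n^x+\Gamma_n^x-\Psi_{n-1}^x\big)\le\eta\sum_{x\ne y}\pi_n(x,y)\big[S_n(x,y)-\gamma D_n(x,y)\big]\,.
\]
\end{lem}

\begin{proof}
Fix $r>0$, write $z^x=z_n^x(r)$ and $M^x=M^x_{n-1}(r)$, and consider the finite set $A=\{x:\rho_n^x>r\}$. Summing \eqref{eq:sub} over $A$ and using the symmetry of $\pi_n$, we get
\[
\sum_{x\in A}m_n(x)(f_n(x)-M^x)\le\sum_{x\in A}m_n(x)z^x+\sum_{x\in A,\,y\notin A}\pi_n(x,y)\big(M^y-M^x+z^y-z^x\big)\,.
\]
By \eqref{eq:A3},
\begin{align*}
\sum_xm_n(x)z^x_+-\sum_{x\in A}m_n(x)z^x&=\sum_{x\in A}m_n(x)z^x_-+\sum_{y\notin A}m_n(y)z^y_+\\
&\ge(1+\gamma)\sum_{x\in A,\,y\notin A}\pi_n(x,y)(z^x_-+z^y_+)\,.
\end{align*}
Since $z^y-z^x-(1+\gamma)(z^x_-+z^y_+)\le-\gamma(|z^x|+|z^y|)$, we arrive at
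\[
\sum_{x\in A}m_n(x)(f_n(x)-M^x)-\sum_xm_n(x)z^x_+\le\sum_{x\in A,\,y\notin A}\pi_n(x,y)\big[M^y-M^x-\gamma(|z^x|+|z^y|)\big]\,.
\]
Integrate against $\eta r^{\eta-1}dr$. The two sums on the left give $\sum_xm_n(x)(\Psi^x_n+\Gamma^x_n)$ and $\sum_xm_n(x)\Psi^x_{n-1}$. On the right, $x\in A$ and $y\notin A$ exactly when $r\in J_n^{xy}$.
\end{proof}

The third lemma bounds the cost on an edge by the dissipation on the same edge up to the same time. No later time is involved, which is why the one-sided condition \eqref{eq:A2} suffices.

\begin{lem}\label{edge}
There is an absolute constant $C_1\ge1$ such that for all $x\ne y$ and $N\le T$,
\[
\sum_{n=1}^NS_n(x,y)\le C_1\sqrt\delta\,\sum_{n=1}^N\big[D_n(x,y)+D_n(y,x)\big]\,.
\]
\end{lem}

\begin{proof}
All sums over times are within $\{1,\ldots,N\}$. Let $J_n=J_n^{xy}\cup J_n^{yx}$ be the interval between $\rho_n^x$ and $\rho_n^y$, and let $\sigma_n=\Theta_n^x+\Theta_n^y$. For $i\in\Z$ put $I_i=[2^i,2^{i+1})$, $w_i=2^{i(\eta-1)}$ and $\ell_{n,i}=|J_n\cap I_i|$, and set
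\[
\cD:=\sum_{n,i}w_i\,\sigma_n(2^i)^\delta\,\ell_{n,i}^2\,.
\]
By \eqref{eq:Theta}, one of the functions $z_n^x$, $z_n^y$ has derivative at most $-\sigma_n(2^i)^\delta/8$ throughout $I_i$. If $z'\le-a<0$ on an interval of length $\ell$, then the integral of $|z|$ over it is at least $a\ell^2/4$. Therefore $\sum_n[D_n(x,y)+D_n(y,x)]\ge c\,\cD$, and it suffices to show that
\begin{equation}\label{eq:goal}
\sum_nS_n(x,y)\le C\sqrt\delta\,\cD\,.
\end{equation}
We do so by way of the functions
\[
h_n:=\big|\sqrt{g_n^x}-\sqrt{g_n^y}\,\big|\,,\qquad H:=\sum_n\sigma_n^\delta h_n^2\,,\qquad e_n:=\big((\Theta_{n-1}^y)^\delta-(\Theta_{n-1}^x)^\delta\big)_+\,.
\]

\smallskip\noindent
{\bf Step I.} We claim that
\begin{equation}\label{eq:H}
\int_0^\infty r^\eta H(r)\,dr\le C\,b\,\cD\,.
\end{equation}
Indeed, $h_n=\sum_ih_{n,i}$, where
\[
h_{n,i}(r)=\frac b2\int_{J_n\cap I_i}v^{b/2-1}r^{-b/2}\,\bI_{\{v<r\}}\,dv
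\]
vanishes for $r\le2^i$. Since $\sum_{i:2^i<r}2^i\le2r$ and $\sigma_n$ is non-increasing, Cauchy--Schwarz gives
\[
\sigma_n(r)^\delta h_n(r)^2\le2r\sum_i2^{-i}\sigma_n(2^i)^\delta\,h_{n,i}(r)^2\,.
\]
By Minkowski's integral inequality, and as $b\ge32$,
\[
\Big(\int_0^\infty r^{1+\eta}h_{n,i}^2\,dr\Big)^{1/2}\le\frac{b}{2\sqrt{b-2-\eta}}\int_{J_n\cap I_i}v^{\eta/2}dv\le C\sqrt b\;2^{i\eta/2}\,\ell_{n,i}\,.
\]
The last two displays yield \eqref{eq:H}.

\smallskip\noindent
{\bf Step II.} Fix $r>0$ and any times $n_1<n_2<\cdots$ at which $\rho^x_{n_k}>r$. We claim that
\begin{equation}\label{eq:hardy}
\sum_kk^{-\delta}\,e_{n_k}(r)^2\le C\delta^2H(r)\,.
\end{equation}
All functions in this step are evaluated at $r$. For $0<a\le a'$ we have
\begin{equation}\label{eq:elem}
(a')^\delta-a^\delta\le\delta\,a^{-1/8}(a')^\delta\int_a^{a'}v^{-7/8}dv\le8\delta\,a^{-1/8}(a')^{\delta-7/8}(a'-a)\,.
\end{equation}
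Further, $|g_j^y-g_j^x|\le h_j\sqrt{2(\sigma_j-\sigma_{j-1})}$ and $\sum_{j\le n}(\sigma_j-\sigma_{j-1})/\sqrt{\sigma_j}\le2\sqrt{\sigma_n}$. By Cauchy--Schwarz,
\[
(\Theta_n^y-\Theta_n^x)^2\le4\sqrt{\sigma_n}\,\sum_{j\le n}\sqrt{\sigma_j}\,h_j^2\,.
\]
If $e_{n_k}>0$, we use \eqref{eq:elem} with $a=\Theta^x_{n_k-1}\ge k$ and $a'=\Theta^y_{n_k-1}\ge\sigma_{n_k-1}/2$. It follows that
\[
e_{n_k}^2\le C\delta^2\,k^{-1/4}\,\sigma_{n_k-1}^{2\delta-5/4}\sum_{j<n_k}\sqrt{\sigma_j}\,h_j^2\,.
\]
Here $\sigma_{n_k-1}\ge k\vee\sigma_j$ for every $j<n_k$. Hence the left side of \eqref{eq:hardy} is at most
\[
C\delta^2\sum_j\sqrt{\sigma_j}\,h_j^2\,\sum_{k\ge1}k^{-\delta-1/4}(k\vee\sigma_j)^{2\delta-5/4}.
\]
Splitting the inner sum at $k=\sigma_j$ bounds it by $C\sigma_j^{\delta-1/2}$, which proves \eqref{eq:hardy}.

\smallskip\noindent
{\bf Step III.} Let
\[
E_{n,i}=\int_0^{2^{i+1}}e_n(r)\,\bI_{\{\rho_n^x>r\vee2^i\}}\,dr\,.
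\]
On $J_n^{xy}\cap I_i$ we have $M^y_{n-1}-M^x_{n-1}\le E_{n,i}$. Thus
\[
\sum_nS_n(x,y)\le\sum_{n,i}w_i\,\ell_{n,i}E_{n,i}\le\sqrt{\cD\,\cD'}\,,\qquad\text{where }\ \cD':=\sum_{n,i}w_i\,\sigma_n(2^i)^{-\delta}E_{n,i}^2\,.
\]
By Cauchy--Schwarz,
\[
E_{n,i}^2\le C\,2^{i/4}\int_0^{2^{i+1}}r^{3/4}e_n(r)^2\,\bI_{\{\rho_n^x>r\vee2^i\}}\,dr\,.
\]
For fixed $i$ and $r$, the $k$-th time $n$ at which $\rho_n^x>r\vee2^i$ has $\sigma_n(2^i)\ge k$. Using \eqref{eq:hardy}, then $\eta\le1/2$, and then \eqref{eq:H}, we get
\[
\cD'\le C\delta^2\sum_i2^{i(\eta-3/4)}\int_0^{2^{i+1}}r^{3/4}H\,dr\le C\delta^2\int_0^\infty r^\eta H\,dr\le C\delta^2b\,\cD\,.
\]
As $\delta^2b=2\delta$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
Take $\delta=(\gamma/(2C_1\Lambda))^2\le1/16$ and $C_0=128\,(2C_1)^4$, so that $\delta^2\eta=128\,\vep$. In particular $\vep\le1/2$.

Fix an edge $\{x,y\}$ with $x\ne y$, and write $\bar S_n=S_n(x,y)+S_n(y,x)$ and $\bar D_n=D_n(x,y)+D_n(y,x)$. By Lemma \ref{edge}, all partial sums of $\Lambda\bar S_n-\gamma\bar D_n$ are non-positive. The sequence $\bar\pi_n=\min_{1\le j\le n}\pi_j(x,y)$ is non-increasing, and $\bar\pi_n\le\pi_n(x,y)\le\Lambda\bar\pi_n$ by \eqref{eq:A2}. Summation by parts gives
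\[
\sum_{n=1}^T\pi_n(x,y)(\bar S_n-\gamma\bar D_n)\le\sum_{n=1}^T\bar\pi_n(\Lambda\bar S_n-\gamma\bar D_n)\le0\,.
\]
Let $Q_0=\sum_xm_0(x)\Psi_0^x$ and $Q=\sum_x\max_{0\le n\le T}m_n(x)\Psi_n^x$, both finite. Summing Lemma \ref{step} over $n$ and using \eqref{eq:A1}, we deduce that
\[
\sum_x\sum_{n=1}^Tm_n(x)\Gamma_n^x\le Q_0+\sum_x\sum_{n=1}^T\big(m_n(x)-m_{n-1}(x)\big)\Psi^x_{n-1}\le Q_0+\vep Q\,.
\]
For $n\le N$ we have $m_N\le e^\vep m_n\le2m_n$, so Lemma \ref{gain} yields
\[
Q\le Q_0+\frac{32}{\delta^2\eta}\sum_x\sum_{n=1}^Tm_n(x)\Gamma_n^x\le Q_0+\frac{Q_0+\vep Q}{4\vep}\,.
\]
Hence $\vep Q\le Q_0$, and \eqref{eq:Psi} completes the proof.
\end{proof}

Let $\|\cdot\|_{p,n}$ denote the norm of $\ell^p(m_n)$. Set $K_nF(x)=\sum_y\pi_n(x,y)F(y)/m_n(x)$ on $V_{t-n}$, and $K_nF=0$ elsewhere. The following Nash inequality requires no laziness.

\begin{lem}\label{nash}
For finitely supported $F\ge0$ with $\|F\|_{1,n}>0$,
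\begin{equation}\label{eq:nash}
\|F\|_{2,n}^2-\|K_nF\|_{2,n}^2\ge2^{-1-4/d}\,\kappa_{t-n}^2\,\|F\|_{2,n}^{2+4/d}\,\|F\|_{1,n}^{-4/d}\,.
\end{equation}
\end{lem}

\begin{proof}
We drop the time index. The left side equals $\cE:=\sum_{x,y}\pi(x,y)(F(y)-KF(x))^2$. The function $G=F\vee KF$ satisfies
\[
|G(x)-G(y)|\le|F(x)-KF(y)|\vee|KF(x)-F(y)|\,,
\]
so $\frac12\sum_{x,y}\pi(x,y)(G(x)-G(y))^2\le\cE$. The isoperimetric inequality is equivalent to the $\ell^1$-Sobolev inequality with the same constant (see \cite[Ch.~3]{Ku}). Applying it to $G^2$, between the H\"older and Cauchy--Schwarz inequalities, we get
\[
\kappa\,\|G\|_2^{2+2/d}\|G\|_1^{-2/d}\le\kappa\,\|G^2\|_{d/(d-1)}\le\frac12\sum_{x,y}\pi(x,y)\,|G(x)^2-G(y)^2|\le\sqrt{2\cE}\,\|G\|_2\,.
\]
It remains to note that $\|G\|_2\ge\|F\|_2$ and $\|G\|_1\le2\|F\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
From now on, constants may depend on $d$. Let $f_n(x)=P(t-n,x;t,y)$ on $V_{t-n}$ and $f_n=0$ elsewhere. This is a subsolution, with $\|f_0\|_{q,0}^q=\pi^{(t)}(y)$. Set $\phi_n=\sum_{j=1}^n\kappa_{t-j}^2$ and $B=3T^{\eta/16}$. We may assume that $\phi_T=\psi_d(t)-\psi_d(s)$ is positive.

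For $p\ge q$ and $0\le i\le T$ we have
\begin{equation}\label{eq:error}
\sum_{j=i+1}^T\sum_x\vep_j(x)\,m_{j-1}(x)f_{j-1}(x)^p\le(B-1)\,\|f_i\|_{p,i}^p\,.
\end{equation}
This is trivial if $\vep=0$. Otherwise it follows from Proposition \ref{maximal}, applied to the subsolution $(f_n^{p/q})_{i\le n\le T}$. Since $\|f_j\|_{q,j}\le\|f_{j-1}\|_{q,j}$, we get from \eqref{eq:A1} and \eqref{eq:error} that
\begin{equation}\label{eq:start}
\|f_n\|_{q,n}^q\le B\,\pi^{(t)}(y)\,,\qquad0\le n\le T\,.
\end{equation}

\smallskip\noindent
{\bf Step I.} Fix $p\ge q$ and $1\le i\le n\le T$. Put $F_j=f_j^p$, $a_j=\|F_j\|_{2,j}^2$ and $L=\max_{i\le j\le n}\|F_j\|_{1,j}$. We show that
\begin{equation}\label{eq:one}
a_n\le C\,B^{1+d/2}L^2\,(\phi_n-\phi_{i-1})^{-d/2}\,.
\end{equation}
Assume $a_n>0$, and let
\[
\cE_j=\|F_{j-1}\|_{2,j}^2-\|K_jF_{j-1}\|_{2,j}^2\ge0\,,\qquad R_j=a_n+\sum_{k=j}^n\cE_k\,,
\]
so that $R_{n+1}=a_n$. We have
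\[
a_j+\cE_j\le\|F_{j-1}\|_{2,j}^2\le a_{j-1}+\sum_x\vep_j(x)\,m_{j-1}(x)F_{j-1}(x)^2\,.
\]
Summing these inequalities and using \eqref{eq:error} with exponent $2p$ gives $R_{j+1}\le Ba_j$ for $j\le n$. Hence also $R_j\le B\|F_{j-1}\|_{2,j}^2$. For $i<j\le n$ we have $\|F_{j-1}\|_{1,j}\le2L$, so by convexity and Lemma \ref{nash},
\[
R_{j+1}^{-2/d}-R_j^{-2/d}\ge\frac2d\,R_j^{-1-2/d}\,\cE_j\ge c\,\kappa_{t-j}^2\,B^{-1-2/d}L^{-4/d}\,.
\]
Also, bounding the left side of \eqref{eq:nash} by its first term shows that $a_i^{-2/d}\ge c\,\kappa_{t-i}^2L^{-4/d}$. Thus
\[
R_{i+1}^{-2/d}\ge c\,\kappa_{t-i}^2\,B^{-2/d}L^{-4/d}\,.
\]
Adding these bounds gives $a_n^{-2/d}\ge c\,(\phi_n-\phi_{i-1})B^{-1-2/d}L^{-4/d}$, which is \eqref{eq:one}.

\smallskip\noindent
{\bf Step II.} For $p\ge q$ let $\alpha_p=\frac d2(\frac1q-\frac1p)$, and let $N_p$ be the maximum of $\phi_n^{\alpha_p}\|f_n\|_{p,n}$ over those $n\le T$ with $\phi_n>0$. Given such $n$, let $i$ be the first index with $\phi_i\ge(1-\frac1{2p})\phi_n$. Then $1\le i\le n$ and $\phi_n-\phi_{i-1}\ge\phi_n/(2p)$. Since $(1-\frac1{2p})^p\ge\frac12$, we also have $L\le2^{d/2}N_p^p\,\phi_n^{-p\alpha_p}$. As $\alpha_{2p}=\alpha_p+d/(4p)$, the bound \eqref{eq:one} yields
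\[
N_{2p}\le\big(C\,B^{1+d/2}p^{d/2}\big)^{1/(2p)}N_p\,.
\]
Iterating along $p=2^kq$, and bounding $N_q$ by \eqref{eq:start}, we obtain in the limit
\[
\phi_T^{d/(2q)}\max_{x\in V_s}f_T(x)\le C\,B^{2+d/2}\,\pi^{(t)}(y)^{1/q}\,.
\]
Finally $B^{2+d/2}\le C\,T^{d\eta/2}$, and \eqref{eq:main} follows.
\end{proof}

\section{Proofs of Propositions \ref{sharp} and \ref{trap}}\label{sec-ex}

\begin{proof}[Proof of Proposition \ref{sharp}]
Constants here depend only on $d$. First fix $T$. Give each lattice edge conductance one, and choose the self-loops so that $\pi^{(u)}(x)=m_{(T-u)_+}(x)$, where
\[
m_n(x)=4d\,\Big(1+\vep\,\frac{n+1}{n+1+|x|^2}\Big)\,.
\]
These conductances are non-increasing and $(\vep,1,\frac12)$-admissible. For $n\ge1$,
\begin{equation}\label{eq:dm}
0\le m_n(x)-m_{n-1}(x)=\frac{4d\,\vep\,|x|^2}{(n+|x|^2)(n+1+|x|^2)}\le\frac{m_{n-1}(x)}{8n}\,.
\end{equation}
The functions $f_n(x)=P(T-n,x;T,0)$ solve $m_n(f_n-f_{n-1})=\Delta f_{n-1}$, where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Hence the moments $A_k(n)=\sum_xm_n(x)f_n(x)|x|^{2k}$, $k=0,1,2$, satisfy
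\begin{equation}\label{eq:mom}
A_k(n)-A_k(n-1)=\sum_xf_{n-1}(x)\Big[\Delta|x|^{2k}+\big(m_n(x)-m_{n-1}(x)\big)|x|^{2k}\Big]\,.
\end{equation}
By \eqref{eq:dm}, $A_0$ is non-decreasing and $A_0(n)\le C(n/j)^{1/8}A_0(j-1)$ for $1\le j\le n$. Since $\Delta|x|^2=2d$ and $0\le\Delta|x|^4\le C(1+|x|^2)$, iterating \eqref{eq:mom} gives
\[
A_1(n)\ge c\sum_{j=1}^nA_0(j-1)\,,\qquad
A_k(n)\le C\sum_{j=1}^n(n/j)^{1/8}\,(A_0+A_{k-1})(j-1)\,,\quad k=1,2\,.
\]
Thus $c\,nA_0(n)\le A_1(n)\le CnA_0(n)$ and $A_2(n)\le Cn^2A_0(n)$ for $n\ge1$.

By the Paley--Zygmund and Markov inequalities, a fraction at least $c$ of the mass of $m_nf_n$ lies in the annulus $\{cn\le|x|^2\le Cn\}$. There $m_{n+1}-m_n\ge c\vep/n$, so \eqref{eq:mom} gives $A_0(n+1)\ge(1+c\vep/n)A_0(n)$. It follows that $A_0(T)\ge cT^{c\vep}$. The annulus for $n=T$ has at most $CT^{d/2}$ points, so
\[
\max_xP(0,x;T,0)\ge c\,T^{-d/2+c\vep}\,.
\]
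This bound involves only the conductances within graph distance $T$ of the origin. To handle all $T$ at once, place translates of these environments in disjoint balls, one for each $T\ge1$, and give all remaining self-loops conductance $2d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
We build an oscillating environment that pumps the walk towards a center. We then move this center along a plane-filling curve, so that each vertex takes part in only boundedly many oscillations. The construction is done in $\R^d$ and discretized at the end.

Write $r=|\xi|$ for $\xi\in\R^d\setminus\{0\}$. We say that a smooth function $F(\tau,\xi)$ has \emph{order} $k$ if
\begin{equation}\label{eq:order}
|\partial_\tau^i\nabla^jF|\le C_{ij}\,r^{k-2i-j}\qquad\text{for all }i,j\ge0\,.
\end{equation}

\smallskip\noindent
{\bf Step I.} Fix a smooth $[0,1]$-valued function $\zeta$, supported in $(1,2)$ and equal to one on $[\frac54,\frac74]$. For a small enough constant $\varsigma>0$, the function
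\[
U_0(\tau,\xi)=r^2+\varsigma\sum_{k\in\Z}4^k\,\zeta(2^{-k}r)\cos\big(13\cdot2^{-k}r+4^{-k}\tau\big)
\]
has order $2$, with $U_0\asymp r^2$ and $\partial_rU_0\asymp r$. Its derivative $F=\partial_\tau U_0$ has order $0$. The phase of the cosine runs through a full period as $2^{-k}r$ crosses $[\frac54,\frac74]$. So, for all $\tau$ and $k$, we have $F\le-\varsigma/2$ for a set of $r\in[2^k,2^{k+1}]$ of measure at least $2^k/7$.

Let $\mu_0=e^{-KF}$ with $K\ge1$. Then $-F\mu_0-1\ge-2$ everywhere, while $-F\mu_0-1\ge\frac\varsigma2e^{K\varsigma/2}-1$ on the sets just described. Fixing $K$ large, the function
\[
a(\tau,\xi):=\frac1{r^{d-1}\,\partial_rU_0}\int_0^r(-F\mu_0-1)(\tau,v)\,v^{d-1}dv
\]
is therefore bounded between two positive constants. It satisfies \eqref{eq:order} for $k=i=0$ and all $j$, and by construction
\[
\mu_0\,\partial_\tau U_0+\dv(a\nabla U_0)=-1\,.
\]

\smallskip\noindent
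{\bf Step II.} We next freeze $\mu_0$ near the hyperplane $\{\xi_d=0\}$. Let $\chi$ be smooth and $[0,1]$-valued, supported in $[-2,2]$ and equal to one on $[-1,1]$. For $\nu\in(0,1/4]$, define $\Xi$ by $\Xi''(v)=\chi(v/\nu)$ and $\Xi(0)=\Xi'(0)=0$. Then $|\Xi|,|\Xi'|\le2\nu$ on $[-1,1]$. With $\omega=\xi_d/r$, set
\[
\mu=\mu_0+(1-\mu_0)\,\chi(\omega/\nu)\,,\qquad U=U_0-A\,r^2\,\Xi(\omega)\,.
\]
Since $r^2|\nabla\omega|^2=1-\omega^2$, we have
\[
\dv\big(a\nabla(r^2\,\Xi(\omega))\big)=a\,(1-\omega^2)\,\chi(\omega/\nu)+O(\nu)\,.
\]
Hence, with $C$ independent of $A$ and $\nu$,
\[
\mu\,\partial_\tau U+\dv(a\nabla U)\le-1+\big(C-\tfrac34Aa\big)\chi(\omega/\nu)+CA\nu\,.
\]
Fix $A$ large and then $\nu$ small, so that the right side is at most $-1/2$ and $U\ge0$. Now $U$ has order $2$, while $\mu$ has order $0$, is bounded away from zero, and equals one where $|\xi_d|\le\nu r$. At $\xi=0$ we put $U=0$ and $a=\mu=1$.

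\smallskip\noindent
{\bf Step III.} Hilbert's curve is $\frac12$-H\"older and maps length to area (see \cite{Sa}). Extend it by the self-similarity $\mathsf h(16\tau)=4\mathsf h(\tau)$, and by $\mathsf h=0$ for $\tau<0$. As $d\ge3$, this gives a curve $\mathsf h:\R\to\R^d$ in the hyperplane $\{x_d=0\}$, such that for all $x\in\R^d$ and $R>0$,
\begin{equation}\label{eq:hilbert}
|\mathsf h(\tau)-\mathsf h(\tau')|\le C|\tau-\tau'|^{1/2}\,,\qquad\big|\{\tau\ge0:|\mathsf h(\tau)-x|\le R\}\big|\le CR^2\,.
\end{equation}
The center of the trap will be $\lambda\mathsf h(\tau)$, for a small $\lambda>0$. With $\varphi$ a smooth probability density of compact support, let
\[
W(\tau,\xi)=\lambda\int\mathsf h(v)\,r^{-2}\varphi\big((v-\tau)/r^2\big)\,dv\,,\qquad W(\tau,0)=\lambda\mathsf h(\tau)\,.
\]
Derivatives of this kernel have integral zero. So \eqref{eq:hilbert} gives $|W-\lambda\mathsf h(\tau)|\le C\lambda r$, and $|\partial_\tau^i\nabla^jW|\le C_{ij}\lambda r^{1-2i-j}$ for $i+j\ge1$.

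For small $\lambda$ the map $W(\tau,\cdot)$ is a contraction, so the equation $\xi=x-W(\tau,\xi)$ has a unique solution $\xi(\tau,x)$. It satisfies $\xi_d=x_d$ and $|\xi|\asymp|x-\lambda\mathsf h(\tau)|$. Where $\xi\ne0$ it is smooth, and differentiating the equation yields
\[
|\partial_\tau^i\nabla_x^j(\xi-x)|\le C_{ij}\,\lambda\,|\xi|^{1-2i-j}\,,\qquad i+j\ge1\,.
\]
Let $\wt U(\tau,x)=U(\tau,\xi(\tau,x))$, and define $\wt a$ and $\wt\mu$ likewise. By the chain rule, upon fixing $\lambda$ small enough,
\begin{equation}\label{eq:super}
\wt\mu\,\partial_\tau\wt U+\dv(\wt a\,\nabla\wt U)\le-\frac12+C\lambda\le-\frac14\,,\qquad x\ne\lambda\mathsf h(\tau)\,.
\end{equation}

If $x_d=0$, then $\wt\mu(\cdot,x)\equiv1$. Otherwise $|\partial_\tau\wt\mu(\tau,x)|\le Cx_d^{-2}$, and this derivative vanishes unless $|\xi(\tau,x)|\le|x_d|/\nu$. By \eqref{eq:hilbert}, the latter holds for a set of $\tau\ge0$ of measure at most $Cx_d^2$. Consequently,
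\begin{equation}\label{eq:BV}
\sup_{x\in\Z^d}\int_0^\infty|\partial_\tau\wt\mu(\tau,x)|\,d\tau<\infty\,,\qquad\sup_{x\in\Z^d,\ \tau\ge0}|\partial_\tau\wt\mu(\tau,x)|<\infty\,.
\end{equation}

\smallskip\noindent
{\bf Step IV.} For a constant $h>0$ and neighbors $x,y\in\Z^d$, set
\[
\pi^{(u)}(x,y)=\wt a\big(hu,\tfrac{x+y}2\big)\,,\qquad\pi^{(u)}(x)=\wt\mu(hu,x)/h\,.
\]
For any small enough $h$, the self-loops so determined carry at least half of $\pi^{(u)}(x)$. All conductances are bounded between two positive constants, and by \eqref{eq:BV} condition \eqref{eq:eps} holds on every interval with one finite $\vep$.

Let $Z_u=\wt U(hu,X_u)\ge0$. By Taylor's formula and the derivative bounds above, for $|\xi(hu,x)|$ large the quantity $\pi^{(u)}(x)\,\bE[Z_{u+1}-Z_u\,|\,X_u=x]$ differs from the left side of \eqref{eq:super} by $O(1/|\xi|)$. So, for some finite $R$, the conditional drift of $Z_u$ is at most $-c<0$ when $|X_u-\lambda\mathsf h(hu)|>R$. Otherwise it is at most $C$. Starting at $X_0=0$ we have $Z_0=0$, whence
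\[
0\le\bE Z_T\le-cT+(C+c)\sum_{u<T}\bP\big(|X_u-\lambda\mathsf h(hu)|\le R\big)\,.
\]
A ball of radius $R$ contains boundedly many lattice points, and the claim follows.
\end{proof}

\begin{remark}\label{rmk:layers}
Without \eqref{eq:Lam} and \eqref{eq:gam}, decay can fail for arbitrarily small $\vep>0$. Take the conductances $\pi^{(u)}$ just constructed, and the vertex set $\Z^d\times\{0,1,\ldots\}$. At time $u$, join $(x,u)$ to $(y,u+1)$ with conductance $\pi^{(u)}(x,y)$. Within each layer $k<u$ use $\pi^{(k)}$, and within each layer $k>u+1$ use $\pi^{(k-1)}$. Every component is a uniformly elliptic network on $\Z^d$ or on its bipartite double, so $\inf_u\kappa_u>0$. Each vertex conductance changes at most once, by a relative amount $O(h)$ in view of \eqref{eq:BV}, and $h$ is as small as we wish. Yet the walk started at $(0,0)$ is $(X_u,u)$, whose transition probabilities do not decay.
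\end{remark}

\end{document}
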